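\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Exponential transforms and Ricci curvature]{Subharmonicity of exponential transforms\\ under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C05; Secondary 31C12, 53C21, 53C24}
\keywords{Exponential transform, subharmonic function, Ricci curvature, rigidity}

\begin{abstract}
We extend Tkachev's subharmonicity theorem for the exponential transform $E_\rho$ from $\R^n$ to complete Riemannian manifolds with $\Ric\ge(n-1)\kappa$, for every real $\kappa$. If $n\ge3$ and $\M_n$ is the Euclidean profile function, then $\M_n(-\frac n2\ln E_\rho)^{(n-2)/n}$ is a subsolution of $\Delta-\kappa n(n-2)/4$ off the support of the density $\rho$. A logarithmic version holds for $n=2$. The result is sharp for each $\kappa$: equality holds at a point if and only if the manifold is the simply connected space form and $\rho$ is the characteristic function of a ball.
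\end{abstract}

\maketitle

\section{Introduction}

By a \emph{density} we mean a compactly supported measurable function $\rho$ with $0\le\rho\le1$ which does not vanish almost everywhere. The exponential transform of a density in $\R^n$ is
\begin{equation}\label{flat}
E_\rho(x)=\exp\Big(-\frac2{\omega_n}\int\frac{\rho(\zeta)\,d\zeta}{|x-\zeta|^n}\Big),
\end{equation}
where $\omega_n$ is the area of the unit sphere of $\R^n$. On the line it goes back to Markov's work on moments, and in the plane to the operator theory of Carey and Pincus \cite{CP}. Gustafsson and Putinar \cite{GP} proved that $1-E_\rho$ is subharmonic off $\supp\rho$ in all dimensions, and asked whether $(1-E_\rho)^{(n-2)/n}$ is. Tkachev \cite{T1} proved this and found the optimal form of the statement. Later he extended the underlying inequality to other Riesz potentials \cite{T2}. All these results are Euclidean, and their proofs use the explicit kernel. We show that a lower bound on the Ricci curvature is enough.

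Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\ge2$, and
\begin{equation}\label{ric}
\Ric\ge(n-1)\kappa g,\qquad \kappa\in\R,\qquad \mu:=\frac{\kappa n(n-2)}4 .
\end{equation}
Let $P_t$ be the heat semigroup of $M$ and $k_t$ its kernel. Let $\MM^d_\kappa$ be the simply connected $d$-dimensional space form of curvature $\kappa$. Write $h_t(0)$ for the on-diagonal value of the heat kernel of the surface $\Sigma=\MM^2_{-\kappa}$. For a density $\rho$ on $M$ and $x\notin\supp\rho$ we put
\begin{equation}\label{def}
W_\rho(x)=4\pi\int_0^\infty e^{-\mu t}h_t(0)\,P_t\rho(x)\,dt,\qquad E_\rho=e^{-W_\rho},\qquad V_\rho=\frac n2W_\rho .
\end{equation}
If $M=\MM^n_\kappa$, this is exactly \eqref{flat}, with $|x-\zeta|$ the chordal distance (see Section~\ref{aux}). If $\kappa=0$, then $W_\rho=\int_0^\infty P_t\rho\,dt/t$. In that case $\ln E_\rho$ agrees off the support with the logarithmic Laplacian of $\rho$, which has been studied on manifolds in \cite{Ch}.

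We assume that the integral in \eqref{def} converges at $t=\infty$. This does not depend on $x$ or $\rho$, and otherwise the transform is identically zero. For $\kappa>0$ the assumption always holds. For $\kappa\le0$ it forces $M$ to be noncompact. For $\kappa=0$ noncompactness is also sufficient, because then $k_t(x,\zeta)=O(t^{-1/2})$ by \cite{LY} and the linear lower bound on volume growth. For $\kappa<0$ it holds, for example, when the bottom of the spectrum of $-\Delta$ exceeds $|\mu|$, and on every nonparabolic surface.

Our first result answers the question of Gustafsson and Putinar in nonnegative Ricci curvature.

\begin{thm}\label{A}
Let $\kappa\ge0$ and let $\rho$ be a density on $M$. Then $\ln(1-E_\rho)$ for $n=2$, and $(1-E_\rho)^{(n-2)/n}$ for $n\ge3$, is subharmonic in $M\setminus\supp\rho$.
\end{thm}

This follows from a sharp statement valid for all $\kappa$. Recall the \emph{profile function} of \cite{T1}, which is given by
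\[
\M_n'=1-\M_n^{2/n},\qquad \M_n(0)=0 .
\]

\begin{thm}\label{B}
Let $\kappa\in\R$ and let $\rho$ be a density on $M$. Then in $M\setminus\supp\rho$
\begin{equation}\label{main}
\begin{cases}
\Delta\ln\M_2(V_\rho)\ge\kappa,& n=2,\\[3pt]
(\Delta-\mu)\big[\M_n(V_\rho)^{(n-2)/n}\big]\ge0,& n\ge3 .
\end{cases}
\end{equation}
If equality holds at one point, then $M$ is isometric to $\MM^n_\kappa$ and $\rho$ is almost everywhere the characteristic function of a geodesic ball. Conversely, in that case equality holds everywhere outside the closed ball.
\end{thm}

For $M=\R^n$ and $\kappa=0$ we recover \cite[Theorems 1.1 and 1.2]{T1}. Note that the profile does not depend on the curvature, and that $-\Delta+\mu$ is the conformal Laplacian of $\MM^n_\kappa$.

The proof in \cite{T1} applies the bathtub principle to a family of balls. We keep this family, but replace the bathtub principle by a maximum principle on $M\times\Sigma$. Adding variables in this way follows Caffarelli and Silvestre \cite{CS}; for the logarithmic Laplacian in $\R^n$ see \cite{CHW}. The balls are moved along $M$ by Cartan's development. The resulting argument is in the spirit of Hamilton's maximum principle for systems \cite{Ha}.

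Section~\ref{s2} contains the main inequality, from which \eqref{main} and Theorem~\ref{A} are derived in Section~\ref{s3}. Equality is treated in Section~\ref{s4}, and a partial converse in Section~\ref{s5}.

\section{The main inequality}\label{s2}

\subsection{The extended potential}
Write $\MM=\MM^n_\kappa$. Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn0=0$ and $\sn'0=1$. The squared chordal distance on $\MM$ is $\sigma(x,\zeta)=4\sn^2(d(x,\zeta)/2)$. We put $s_*=\sup\sigma$. For $c\in\MM$ the function $f=\sigma(\cdot,c)$ satisfies
\begin{equation}\label{hess}
|\nabla f|^2=4f-\kappa f^2,\qquad \Hess f=(2-\kappa f)g .
\end{equation}

Let $z$ be the squared chordal distance from a fixed point of $\MM^d_{-\kappa}$, and let $z_*=\sup z$. Thus $z_*=\infty$ for $\kappa\ge0$ and $z_*=4/|\kappa|$ for $\kappa<0$. By \eqref{hess}, the Laplacian of $\MM^d_{-\kappa}$ acts on functions of $z$ as
\[
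a\,\partial_z^2+\frac d2\,a'\,\partial_z,\qquad a(z)=4z+\kappa z^2 .
\]
The heat kernel $h_t(z)$ of $\Sigma$ is strictly decreasing in $z$; see \cite{CY}. Put
\begin{equation}\label{u}
u(x,z)=4\pi\int_0^\infty e^{-\mu t}h_t(z)P_t\rho(x)\,dt=4\pi\int_MG(x,z;\zeta)\rho(\zeta)\,d\zeta .
\end{equation}
Here $G$ is the minimal Green function of $-\Delta_{M\times\Sigma}+\mu$ with pole at $x=\zeta$, $z=0$. From now on $\nabla$ and $\Delta$ act in $x$ only. The function $u$ is positive and smooth in
\[
\Omega=\big(M\times[0,z_*)\big)\setminus\big(\supp\rho\times\{0\}\big),
\]
and
\begin{equation}\label{pde}
\Delta u+(au_z)_z=\mu u,\qquad u(x,0)=W_\rho(x).
\end{equation}

We shall use the notation
\[
m=-u_z,\qquad p=\frac n2u+zu_z,\qquad L\varphi=\Delta\varphi+(a\varphi)_{zz}-\mu\varphi .
\]
Up to the constant $2\kappa-\mu$, the operator $L$ is the Laplacian of $M\times\MM^4_{-\kappa}$ acting on functions of $(x,z)$. So the points of $\Omega$ with $z=0$ are interior points as far as the maximum principle for $L$ is concerned. Differentiating \eqref{pde} gives $Lm=0$. Since $u$ is strictly decreasing in $z$, the strong maximum principle shows that $m>0$ in $\Omega$.

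For $x\in M$ let
\[
\PP_x=\{(s,X)\in[0,\infty)\times T_xM:\ |X|^2=4s-\kappa s^2\}.
\]
Identify $T_xM$ isometrically with the tangent space of $\MM$ at a point $\bar x$. Each $(s,X)\in\PP_x$ then equals $(f(\bar x),\nabla f(\bar x))$ for exactly one function $f=\sigma(\cdot,c)$. For $0<b<s_*$ we set
\begin{equation}\label{H}
H(s,z,b)=\int_\MM(b-f)_+\,d\nu,\qquad d\nu(\zeta)=\frac n{\omega_n}\,\frac{d\zeta}{(z+\sigma(\bar x,\zeta))^{n/2+1}},
\end{equation}
and
\begin{equation}\label{D}
D=(s-b)m+\beta p+\frac12\ip X{\nabla u}+H(s,z,b),\qquad \beta=1-\frac{\kappa s}2 .
\end{equation}
The function $H$ is lower semicontinuous. It is smooth where $z>0$ or $s>b$, and equals $+\infty$ where $z=0$ and $s\le b$.

\begin{thm}\label{C}
We have $D\ge0$ for all $(x,z)\in\Omega$, $(s,X)\in\PP_x$ and $0<b<s_*$.
\end{thm}

\subsection{Auxiliary integrals}\label{aux}
Suppose first that $M=\MM$. By \eqref{hess}, the function $\frac2{\omega_n}(z+\sigma)^{-n/2}$ solves the equation in \eqref{pde}. It has the same singularity as $4\pi G$, since $n\omega_{n+2}=2\pi\omega_n$. At infinity it is negligible compared with a positive supersolution, namely $1$ if $\kappa\ge0$ and $(4-\kappa\sigma)^{1-n/2}$ if $\kappa<0$. Hence it equals $4\pi G$, and
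\[
u(x,z)=\frac2{\omega_n}\int_\MM\frac{\rho(\zeta)\,d\zeta}{(z+\sigma(x,\zeta))^{n/2}} .
\]
For $z=0$ this identifies \eqref{def} with \eqref{flat}. Taking $\bar x=x$, we also get
\begin{equation}\label{mom}
m=\int\rho\,d\nu,\qquad p=\int\sigma\rho\,d\nu,\qquad \nabla u=-\int(\nabla\sigma)\,\rho\,d\nu .
\end{equation}
In the same way $H$, viewed as a function of $(\bar x,z)$ with $c$ and $b$ fixed, satisfies $LH=0$ where it is finite.

The law of cosines in $\MM$ reads
\begin{equation}\label{cos}
f(\zeta)=s+\beta\sigma(\bar x,\zeta)-\frac12\ip X{\nabla\sigma(\bar x,\zeta)} .
\end{equation}
Therefore in the model space
\begin{equation}\label{bath}
D=\int\big[(f-b)\rho+(b-f)_+\big]\,d\nu .
\end{equation}
Here Theorem~\ref{C} is the bathtub principle, and $D=0$ when $\rho$ is the characteristic function of the ball $\{f<b\}$.

We next compute the transform of this ball. Let $R$ be its radius, and let $s=f(x)>b$. On the boundary sphere,
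\[
\sigma(x,\zeta)=\alpha_1^2+\alpha_2^2-2\alpha_1\alpha_2\cos\vartheta,\qquad
\alpha_1^2=s\Big(1-\frac{\kappa b}4\Big),\quad \alpha_2^2=b\Big(1-\frac{\kappa s}4\Big),
\]
where $\vartheta$ is the angle at $c$. By the Euclidean Poisson formula, the mean of $\sigma^{-n/2}$ over this sphere is $\alpha_1^{2-n}/(s-b)$. Since $\sn^2R=b(1-\kappa b/4)$ and $db=2\sn R\,dR$, we obtain $\partial_bW_\rho=(b/s)^{n/2-1}/(s-b)$. Put
\[
T(t)=\frac n2\int_0^t\frac{r^{n/2-1}}{1-r}\,dr\quad(0\le t<1),\qquad\text{so that}\qquad \M_n(T(t))=t^{n/2}.
\]
Then for the ball
\begin{equation}\label{ball}
V_\rho=T(b/f),\qquad \M_n(V_\rho)=(b/f)^{n/2}.
\end{equation}
By \eqref{hess}, $(\Delta-\mu)f^{1-n/2}=0$, and $\Delta\ln f=-\kappa$ when $n=2$. This proves the last assertion of Theorem~\ref{B}.

We return to a general $M$.

\begin{lem}\label{trace}
As $z\to0$, we have $zp\to0$ and $z\nabla u\to0$ locally uniformly on $M$. Moreover $zm\to\rho$ in $L^1_{\rm loc}$, and locally uniformly if $\rho$ is continuous. Finally, $zH\to(b-s)_+$ uniformly for bounded $s$.
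\end{lem}

\begin{proof}
Let $r$ be the distance to the pole in $M\times\Sigma$. Locally uniformly, $4\pi G-\frac2{\omega_n}r^{-n}$ is $O(r^{1-n})$ and its gradient is $O(r^{-n})$. Hence $u=O(|\ln z|)$, $\nabla u=O(z^{-1/2})$, and
\[
zm=\frac n{\omega_n}\int_M\frac{z\,\rho(\zeta)\,d\zeta}{(z+d(x,\zeta)^2)^{n/2+1}}+o(1).
\]
The kernel is an approximate identity, because $n\int_0^\infty r^{n-1}(1+r^2)^{-n/2-1}dr=1$. The same observation applies to \eqref{H}.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Fix $b$ and put
\[
q(x,z)=\inf_{(s,X)\in\PP_x}D .
\]
When $\kappa\le0$ we write $\lambda=\sqrt{-\kappa}$. The proof rests on two lemmas.

\begin{lem}\label{coerc}
Let $\kappa\le0$. Then in $\Omega$
\begin{equation}\label{apriori}
D\ge-bm,\qquad m-\frac\kappa2p>\frac\lambda2|\nabla u| .
\end{equation}
In particular $D\to+\infty$ as $s\to\infty$, locally uniformly in $\Omega$.
\end{lem}

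\begin{lem}\label{support}
Suppose that $(s_0,X_0)$ realizes $q(x_0,z_0)$. Then near $x_0$ there is a smooth field $(s(x),X(x))\in\PP_x$, equal to $(s_0,X_0)$ at $x_0$, with the following properties. We have $\nabla s(x_0)=X_0$, and the function $\widetilde D$ obtained by inserting this field into \eqref{D} satisfies $L\widetilde D\le0$ at $(x_0,z_0)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{coerc}]
We use the sharp form of Yau's gradient estimate due to Li and Wang \cite{LW}; see also \cite[Theorem 6.1]{Li}. On a complete $(n+1)$-manifold with $\Ric\ge-n$, every positive solution of $\Delta v=-\frac{n^2}4v$ satisfies $|\nabla\ln v|\le n/2$.

Equip $M\times(0,z_*)$ with the metric $\hat g=dr^2+\phi^2g$, where $dr=2\,dz/a$ and $\phi=2/\sqrt a$. Since $\kappa\le0$, the variable $r$ runs over $\R$, so $\hat g$ is complete. We have $\phi_r^2=\phi^2+\kappa$ and $\phi_{rr}=\phi$. The Ricci tensor of $\hat g$ has no mixed terms and equals $-n$ in the $r$-direction. On vectors tangent to $M$ it equals
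\[
\Ric-\big(\phi\phi_{rr}+(n-1)\phi_r^2\big)g\ge-n\phi^2g .
\]
The Laplacian of $\hat g$ is
\[
\hat\Delta=\frac a4\Big(\Delta+a\,\partial_z^2+\Big(1-\frac n2\Big)a'\,\partial_z\Big).
\]
By \eqref{pde} and $a'^2=16+4\kappa a$, the function $v=a^{n/4}u$ satisfies $\hat\Delta v=-\frac{n^2}4v$. Hence
\[
\frac a4\,\frac{|\nabla u|^2}{u^2}+\Big(\frac{au_z}{2u}+\frac{na'}8\Big)^2\le\frac{n^2}4 .
\]
After expansion this becomes
\begin{equation}\label{yau}
|\nabla u|^2\le p\,(4m-\kappa p).
\end{equation}
By continuity it holds in all of $\Omega$. Since $4m-\kappa p=(4+\kappa z)m-\frac{\kappa n}2u>0$, we get $p\ge0$. Now
\[
sm+\beta p=\frac s4(4m-\kappa p)+\Big(1-\frac{\kappa s}4\Big)p\ge\frac12|X|\,|\nabla u|
\]
by \eqref{yau} and the inequality of means. This gives the first part of \eqref{apriori}. The second part follows from \eqref{yau} in the form $\frac{\lambda^2}4|\nabla u|^2\le(m-\frac\kappa2p)^2-m^2$. The last claim follows because $|X|\le\lambda s+2\sqrt s$.
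\end{proof}

\begin{proof}[Proof of Lemma~\ref{support}]
Identify $T_{x_0}M$ with $T_{\bar x_0}\MM$, and let $f$ correspond to $(s_0,X_0)$. For $x=\exp_{x_0}v$ put $\bar x=\exp_{\bar x_0}v$. Identify $T_xM$ with $T_{\bar x}\MM$ by parallel transport along the two radial geodesics. Define
\[
s(x)=f(\bar x),\qquad X(x)=\nabla f(\bar x).
\]
Then $(s(x),X(x))\in\PP_x$. First derivatives and Laplacians at $x_0$ are computed along radial geodesics, so they are the same as in the model. Thus $L[H(s(x),z,b)]=0$ at $(x_0,z_0)$, and by \eqref{hess} we have at $x_0$
\[
\nabla s=X,\qquad \Delta s=2n\beta,\qquad \nabla X=2\beta\,\mathrm{Id},\qquad \tr\nabla^2X=-\kappa X .
\]
From \eqref{pde},
\[
Lm=0,\qquad Lu=2\kappa u-(4+2\kappa z)m,\qquad Lp=n\kappa p-2nm-2\Delta u .
\]
Using $\tr\nabla^2(\nabla u)=\nabla\Delta u+\Ric(\nabla u)$, we find at $(x_0,z_0)$
\begin{align*}
L[(s-b)m]&=2n\beta m+2\ip X{\nabla m},\\
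L[\beta p]&=-2n\beta m-2\beta\Delta u-\tfrac{\kappa n}2\ip X{\nabla u}+\kappa z\ip X{\nabla m},\\
L\big[\tfrac12\ip X{\nabla u}\big]&=2\beta\Delta u+\tfrac\kappa2\ip X{\nabla u}-(2+\kappa z)\ip X{\nabla m}+\tfrac12\Ric(X,\nabla u).
\end{align*}
Adding these gives
\[
L\widetilde D=\tfrac12\big(\Ric-(n-1)\kappa g\big)(X_0,\nabla u).
\]
The vector $X_0$ minimizes $\ip X{\nabla u}$ among vectors of its length. So either $\nabla u=0$, or $X_0$ is a nonpositive multiple of $\nabla u$. The claim follows from \eqref{ric}.
\end{proof}

We say that a continuous function is a \emph{supersolution} if, at each point, it is touched from above by a smooth function $\varphi$ with $L\varphi\le0$ at that point. By Calabi's maximum principle \cite{Ca}, a nonnegative supersolution on a connected open set is positive or identically zero. (The zero order term of $L$ is removed by dividing locally by a positive solution.)

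The infimum defining $q$ is attained, and $q$ is lower semicontinuous. This follows from the compactness of $\PP_x$ if $\kappa>0$, and from Lemma~\ref{coerc} if $\kappa\le0$. By Lemma~\ref{support}, $q$ is continuous and is a supersolution in $\Omega$.

It is enough to prove $q\ge0$ for $z>0$ and continuous $\rho$. Indeed, any density is an $L^1$-limit of continuous densities supported in a fixed compact set, and $D$ passes to the limit when $z>0$. The case $z=0$ then follows by continuity if $s>b$, and is trivial if $s\le b$.

\smallskip
\emph{The end $z=0$.} We claim that $\liminf_{z\to0}zq\ge0$ locally uniformly on $M$. Otherwise $zD\le-\varepsilon<0$ along a sequence with $z\to0$ and $x\to x_1$. By Lemma~\ref{trace}, along this sequence
\[
zD=(s-b)\rho(x_1)+zH+o(1+s).
\]
If $\kappa>0$, then $s$ is bounded. If $\kappa\le0$, then \eqref{apriori} gives $\rho(x_1)\ge\varepsilon/b$, so $s$ is again bounded. Along a subsequence, $zD$ therefore tends to a number of the form $(s-b)\rho(x_1)+(b-s)_+\ge0$. This is a contradiction.

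\smallskip
\emph{The end $z=z_*$.} If $\kappa\le0$, let $M_j$ be an exhaustion of $M$ by smooth relatively compact domains containing $\supp\rho$. If $\kappa>0$, then $M$ is compact and we take $M_j=M$. On $\overline{M_j}\times(0,z_*)$ put
\[
B=\begin{cases}
(1+\kappa z/4)^{n/2},&\kappa>0,\\
1+z,&\kappa=0,\\
\int_0^\infty e^{-\mu t}k_t(x,\zeta_j)\,dt,&\kappa<0,
\end{cases}
\]
where $\zeta_j\notin\overline{M_j}$. The last integral is finite, since it is the integral of $G$ over the compact surface $\Sigma$. In all cases $\Delta B+aB_{zz}\le\mu B$, that is, $L(B/a)\le0$. We claim that
\begin{equation}\label{end}
\liminf_{z\to z_*}\,aq/B\ge0\quad\text{uniformly on }\overline{M_j}.
\end{equation}

For $\kappa\le0$ we have $q\ge-bm$. If $\kappa<0$, then $am\to0$, because $u$ is smooth at the point $z=z_*$ of $\Sigma$. If $\kappa=0$, then $m\le\int_0^\infty e^{-z/4t}\,dt/(4t^2)=1/z$. Both cases give \eqref{end}.

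For $\kappa>0$ write $u=u_0+u_1$, where $u_0$ is the potential \eqref{u} of the mean value $\rho_0$ of $\rho$. The function $u_0$ is the same as in the model. By \eqref{mom}, its contributions to $m$ and $p$ are $O(z^{-n/2-1})$. Next, $|P_t(\rho-\rho_0)|\le Ce^{-\varepsilon t}$ for some $\varepsilon>0$. So $|u_1|$ is at most a multiple of the Green function of $-\Delta_\Sigma+\mu+\varepsilon$. That function is $O(z^{-\gamma})$, where $\kappa\gamma(\gamma-1)=\mu+\varepsilon$ and $\gamma>n/2$. Interior estimates on $M\times\Sigma$ give the same bound for $\nabla u_1$ and $z\,\partial_zu_1$. Hence $aq\ge-o(z^{2-n/2})$, and \eqref{end} follows because $n\ge2$.

\smallskip
\emph{Conclusion.} Define $u^j$ by \eqref{u} with the Dirichlet heat semigroup of $M_j$, and put $e_j=-\partial_z(u-u^j)$. For $\kappa>0$ this means $e_j=0$. Since $h_t$ decreases in $z$, we have $e_j\ge0$. Moreover $Le_j=0$, and $e_j=m$ on $\partial M_j\times(0,z_*)$. Since $u^j$ increases to $u$, interior estimates give $e_j\to0$ pointwise.

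By \eqref{apriori} and the two preceding steps, the function $a(q+be_j)/B$ has nonnegative lower limit on the whole boundary of $M_j\times(0,z_*)$. Suppose that its infimum is $-\varepsilon<0$. Then $q+be_j+\varepsilon B/a$ is a nonnegative supersolution with an interior zero. It must vanish identically, which contradicts the boundary behaviour. Thus $q\ge-be_j$, and letting $j\to\infty$ proves Theorem~\ref{C}. \qed

\section{Proof of the main results}\label{s3}

\begin{proof}[Proof of \eqref{main}]
Fix $x\notin\supp\rho$, and write $W=W_\rho$ and $V=V_\rho$. Define $\tau\in(0,1)$ by $V=T(\tau)$, so that $\M_n(V)=\tau^{n/2}$. Put
\begin{gather*}
\xi=|\nabla W|,\qquad \Lambda=\Delta W-\mu W,\qquad A(t)=\frac{t^{n/2}}{1-t},\\
\Psi(t,\xi)=t^{-n/2}\xi^2+\kappa\Big(\frac n2A(t)-\frac{n-2}2T(t)\Big).
\end{gather*}
By the chain rule, the difference between the two sides of \eqref{main} is a positive multiple of
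\begin{equation}\label{deficit}
\Delta W-\frac{|\nabla W|^2}{\M_n(V)}-\frac{\kappa n}2A(\tau)=\Lambda-\Psi(\tau,\xi).
\end{equation}
The factor is $(1-\tau)/\tau$ for $n=2$, and $\frac{n-2}2(1-\tau)/\tau$ for $n\ge3$.

At $z=0$, equation \eqref{pde} gives $4m=\Lambda$, so $\Lambda>0$. Also $p=V$ there. Apply Theorem~\ref{C} at $z=0$ with $s>0$, $b=ts$, $0<t<1$, and $X$ opposite to $\nabla W$. With $\eta=|X|/s=\sqrt{4/s-\kappa}$ we have
\[
\frac4sD=(1-t)\Lambda+(\eta^2-\kappa)V-2\eta\xi+\frac4sH .
\]
For the model ball $\{f<b\}$ the left side vanishes by \eqref{bath}. By \eqref{ball}, the values of $V$ and $\xi$ for that ball are $T(t)$ and $\eta A(t)$. Since the ball gives equality in \eqref{main}, its value of $\Lambda$ is $\Psi(t,\eta A(t))$. Subtracting the two identities eliminates $H$:
\begin{multline}\label{family}
(1-t)\big[\Lambda-\Psi(t,\eta A(t))\big]+(\eta^2-\kappa)\big[V-T(t)\big]\\
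-2\eta\big[\xi-\eta A(t)\big]=\frac4sD\ge0 .
\end{multline}
If $\kappa>0$, every $\eta\ge0$ occurs. If $\kappa\le0$, every $\eta>\lambda$ occurs, and the left side stays nonnegative in the limit $\eta=\lambda$.

If $\kappa>0$, or if $\kappa\le0$ and $\xi\ge\lambda A(\tau)$, choose $t=\tau$ and $\eta=\xi/A(\tau)$. Then \eqref{family} gives $\Lambda\ge\Psi(\tau,\xi)$, as required.

It remains to consider $\kappa<0$ and $\xi<\lambda A(\tau)$. We show that the inequality is then strict. Since $A'=T'+t^{n/2}(1-t)^{-2}$, the function $A-T$ increases from $0$, and for every constant $\delta$
\begin{equation}\label{mono}
\frac d{dt}\Psi\big(t,\delta+\lambda T(t)\big)=-\frac{T'(t)}{1-t}\Big(\lambda-\frac{\delta+\lambda T(t)}{A(t)}\Big)^2 .
\end{equation}
If $\xi\le\lambda V$, then \eqref{mono} with $\delta=0$ gives
\[
\Psi(\tau,\xi)\le\Psi(\tau,\lambda T(\tau))\le\lim_{t\to0}\Psi(t,\lambda T(t))=0<\Lambda .
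\]
If $\delta:=\xi-\lambda V>0$, there is $t\in(0,\tau)$ with $\lambda(A(t)-T(t))=\delta$. For this $t$ and $\eta=\lambda$, the last two terms on the left of \eqref{family} cancel. Using \eqref{mono} again, we obtain
\[
\Lambda\ge\Psi\big(t,\delta+\lambda T(t)\big)>\Psi\big(\tau,\delta+\lambda T(\tau)\big)=\Psi(\tau,\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $\kappa\ge0$, the nonnegativity of \eqref{deficit} gives $\Delta W\ge|\nabla W|^2/\M_n(V)$. The Laplacian of the function in Theorem~\ref{A} is a positive multiple of $\Delta W-|\nabla W|^2/Q$, where
\[
Q=\frac{1-E_\rho}{1-\frac{n-2}nE_\rho}.
\]
By \cite[Lemma 3.1]{T1} we have $\M_n(V)\le Q$, and the theorem follows.
\end{proof}

\section{The case of equality}\label{s4}

We now finish the proof of Theorem~\ref{B}. Suppose that equality holds in \eqref{main} at $x_0$. The case $\kappa=0$, $\xi=0$ is impossible, since $\Lambda>0$. By Section~\ref{s3}, two possibilities remain:
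\begin{enumerate}
\item[(a)] $D=0$ at $(x_0,0)$ for some $b$ and some $(s,X)\in\PP_{x_0}$;
\item[(b)] $\kappa<0$ and $\xi=\lambda A(\tau)$ at $x_0$.
\end{enumerate}
In case (a), Calabi's principle gives $q\equiv0$ in $\Omega$. We first obtain the same conclusion in case (b), with horoballs in place of balls.

\subsection{Horoballs}
In case (b) replace $\PP_x$ by $\{(s,X):s>0,\ |X|=\lambda s\}$. To such a pair attach $f=se^{\lambda\mathfrak b}$, where $\mathfrak b$ is the Busemann function on $\MM$ for which $\mathfrak b(\bar x)=0$ and $\nabla f(\bar x)=X$. Define $H$, $D$ and $q$ as before, now with this $f$ and with $\beta=-\kappa s/2$. The integral $H$ converges at infinity, because the part of a horoball within distance $r$ of $\bar x$ has volume $O(e^{(n-1)\lambda r/2})$.

Let $c_\ell$ be the point on the ray from $\bar x$ in the direction $-X$ with $\sigma(\bar x,c_\ell)=\ell s$. As $\ell\to\infty$, we have $\sigma(\cdot,c_\ell)/\ell\to f$, and the balls $\{\sigma(\cdot,c_\ell)<\ell b\}$ stay in a fixed horoball. By dominated convergence, the new $D$, where finite, is the limit of $\ell^{-1}$ times the old $D$ for these balls. Hence $D\ge0$ for all $b>0$. By \eqref{family} with $t=\tau$ and $\eta\to\lambda$, we have $q(x_0,0)=0$ for $b=\tau$. Formula \eqref{cos} persists. Lemma~\ref{support} holds with the same proof, since $\Hess f=-\kappa fg$.

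By \eqref{apriori}, $D\to+\infty$ locally uniformly as $s\to\infty$. As $s\to0$ and $(x,z)\to(x_1,z_1)\in\Omega$, Fatou's lemma gives
\[
\liminf D\ge b\,\big(\nu(\MM)-m(x_1,z_1)\big),
\]
with $\nu$ taken at $z=z_1$. The right side is positive. Indeed, $\nu(\MM)=\infty$ if $z_1=0$. If $z_1>0$, then $P_t\rho<1$ gives
\[
m=4\pi\int_0^\infty e^{-\mu t}|\partial_zh_t|\,P_t\rho\,dt<4\pi\int_0^\infty e^{-\mu t}|\partial_zh_t|\,dt=\nu(\MM).
\]
The last equality is \eqref{mom} for model densities increasing to $1$.

Thus, locally in $\Omega$, the pairs for which $D$ is small have $s$ in a compact subset of $(0,\infty)$. It follows that the zero set of $q$ is closed. It also follows that near each zero the infimum is attained and $q$ is a supersolution. By Calabi's principle the zero set is open, so $q\equiv0$.

\subsection{Recovering the manifold}
We treat both cases together. Put
\[
K(s,z)=\partial_bH=\nu(\{f<b\}).
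\]
We claim that $K_s<0$ for $z>0$. If $X\ne0$, then $K_s|X|^2$ is a negative multiple of
\[
\int_{\{f<b\}}\ip X{\nabla\sigma}\,(z+\sigma)^{-n/2-2}\,d\zeta .
\]
By \eqref{cos}, the set $\{f<b\}$ meets each sphere about $\bar x$ in a set of the form $\{\ip X{\nabla\sigma}>\text{const}\}$, which is a proper cap for an interval of radii. So the integral is positive. If $X=0$, then $\bar x$ is $c$ or its antipode, and $\beta=1$ or $\beta=-1$ respectively. Here $2n\beta K_s$ is the Laplacian of $K$ in $\bar x$. This equals the outward flux of $\frac n{\omega_n}\nabla_\zeta(z+\sigma)^{-n/2-1}$ through $\{f=b\}$, which has the sign of $-\beta$. The claim follows.

Now fix any $(x,z)$ with $0<z<z_*$, and a pair $(s,X)$ for which $D=0$ there. Regard the function $\widetilde D$ of Lemma~\ref{support} as a function of $(x,z,b)$. It is nonnegative and vanishes at the chosen point. So its gradient vanishes there and its Hessian is positive semidefinite. The inequality $L\widetilde D\le0$ reduces to $\Delta\widetilde D+a\widetilde D_{zz}\le0$. Hence the rows of the Hessian that belong to $x$ and $z$ vanish. Therefore $\partial_b\widetilde D=K-m$ vanishes together with its first derivatives in $x$ and $z$:
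\[
m=K(s,z),\qquad \nabla m=K_s(s,z)X,\qquad m_z=K_z(s,z).
\]
Since $K_s<0$, the first equation determines $s$ as a smooth function on $M\times(0,z_*)$. The other two equations say that $s$ does not depend on $z$ and that $\nabla s=X$.

The set $\{s=b\}$ is null, because $\nabla s\ne0$ on it. As $z\to0$, $zK(s,z)$ tends to $1$ for $s<b$ and to $0$ for $s>b$. Lemma~\ref{trace} therefore gives
\[
\rho=\chi_{\{s<b\}}\quad\text{almost everywhere}.
\]
So the open set $\{s<b\}$ is nonempty and bounded, and $s$ attains its minimum at a point $c\in M$. This excludes case (b), in which $|\nabla s|=\lambda s>0$.

We are thus in case (a), and $|\nabla s|^2=4s-\kappa s^2$. Since $s(c)<b<s_*$, we get $s(c)=0$. Comparing $Lm=0$ with the equation $LK=0$ in the model gives $\Delta s=n(2-\kappa s)$. Bochner's formula now reads
\[
|\Hess s|^2+\big(\Ric-(n-1)\kappa g\big)(\nabla s,\nabla s)=n(2-\kappa s)^2=\frac{(\Delta s)^2}n .
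\]
Hence $\Hess s=(2-\kappa s)g$. By the theorems of Obata \cite{Ob} and Tashiro \cite{Ta}, a complete manifold carrying a nonconstant solution of this equation with a critical point is isometric to $\MM^n_\kappa$. Integration along geodesics from $c$ gives $s=\sigma(\cdot,c)$, so $\{s<b\}$ is a ball. This completes the proof of Theorem~\ref{B}. \qed

\section{Final remark}\label{s5}

Definition \eqref{def} makes sense without \eqref{ric}, provided the integral converges. One may therefore ask how much curvature information \eqref{main} contains.

\begin{prop}
Let $n\ge3$, drop the curvature assumption, and suppose that \eqref{main} holds for every density. Then the tensor $\mathcal R=\Ric-(n-1)\kappa g$ satisfies
\[
2(n-2)\mathcal R+(\tr\mathcal R)\,g\ge0 .
\]
In particular $\Scal\ge n(n-1)\kappa$, and for Einstein manifolds \eqref{ric} is necessary as well as sufficient.
\end{prop}

\begin{proof}
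Let $\rho$ be the characteristic function of a ball shrinking to $\zeta$. Divide \eqref{deficit} by the volume of the ball and pass to the limit. We find that $\Gamma=2\pi\omega_nG(\cdot,0;\zeta)$ satisfies $(\Delta-\mu)\Gamma^{(n-2)/n}\ge0$ off $\zeta$. For $x=\exp_\zeta v$ and $r=|v|$, Hadamard's expansion of the Green function of $M\times\Sigma$ gives
\[
\Gamma=r^{-n}\Big(1+\frac{\Ric(v,v)}{12}+\frac{\Scal-2\kappa-6\mu}{12(n-2)}\,r^2+O(r^3)\Big),
\]
and this expansion may be differentiated twice. Since $r\Delta r=n-1-\frac13\Ric(v,v)+O(r^3)$, we obtain
\[
(\Delta-\mu)\Gamma^{(n-2)/n}=\frac{r^{-n}}{3n}\Big(2(n-2)\mathcal R(v,v)+r^2\tr\mathcal R+O(r^3)\Big).
\]
Letting $r\to0$ proves the first claim. Taking the trace proves the rest.
\end{proof}

We do not know whether \eqref{ric} is necessary for \eqref{main} on a general manifold.

\end{document}
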